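\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}

\subjclass[2020]{Primary 37D35, 37C45; Secondary 37B40}
\keywords{skew product, fiber specification, fiber Bowen entropy, variational principle, law of large numbers}
\title[A short proof of a variational principle for skew products]{A short proof of the variational principle for skew products that are Anosov on fibers}
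\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a skew product that is Anosov and topologically mixing on fibers, over a uniquely ergodic homeomorphism. N.~Liu and X.~Liu proved that, in almost every fiber, the Bowen entropy of a level set of Birkhoff averages is the largest fiber entropy of an invariant measure with the prescribed mean. We give a short, self-contained proof. For the lower estimate we sample orbit segments of lengths $1,2,3,\dots$ independently from the fiber measures of one invariant measure, and glue them. The strong law of large numbers then controls both the averages and the entropy of the glued orbits. The proof needs no approximation by ergodic measures, no entropy formula of Katok or Brin--Katok type, and no thermodynamic formalism. The fiber specification property used for the gluing is also proved.
\end{abstract}

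\maketitle

\section{Introduction}\label{sec:intro}
This paper gives a new proof of the main theorem of N.~Liu and X.~Liu \cite{LL}, on level sets of Birkhoff averages in the fibers of a skew product.

\subsection{Motivation}
Let $f$ be a continuous map of a compact metric space and $\varphi$ a continuous function. The set of points whose Birkhoff averages tend to $\alpha$ is usually not compact, and its size is measured by Bowen's entropy \cite{Bow}. If $f$ has specification, this entropy is the supremum of $h_\mu(f)$ over the invariant measures with $\int\varphi\,d\mu=\alpha$. This is the theorem of Takens and Verbitskiy \cite{TV}; see \cite{PS,FLP,Tho} for extensions.

For a skew product one asks the same question inside a typical fiber. Symbolic fibers were studied by Feng and Shu \cite{FS} and by B\'ar\'any, Rams and Shi \cite{BRS}. The paper \cite{LL} treats all continuous observables on the fiberwise Anosov systems of Huang, Lian and Lu \cite{HLL}, over a uniquely ergodic base.

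The hard half is the lower estimate, because the optimal measure need not be ergodic. In \cite{LL} that measure is approximated by finite combinations of ergodic ones, and orbit segments are counted by a random Katok formula. The theorems of Egorov and Lusin supply good sets in the base, and the segments are glued in several layers along the return times to these sets. Ergodic approximation and Katok's formula also underlie the recent large deviation bounds in \cite{LZZ}. A thermodynamic route is taken by Nan \cite[Theorem 1.2]{Nan}, but it assumes that $q\mapsto\text{pressure of }q\varphi$ is differentiable. For continuous $\varphi$ this can fail even on the full shift \cite{Hof}. The proof below works with the given measure directly and glues only once.

\subsection{Setting and fiber specification}
Let $M$ be a closed connected Riemannian manifold with distance $d$, let $\theta$ be a homeomorphism of a compact metric space $\Omega$, and let $\omega\mapsto F_\omega\in\mathrm{Diff}^2(M)$ be continuous. Put $\Theta(\omega,x)=(\theta\omega,F_\omega x)$, and define $F^n_\omega$ for $n\in\Z$ by $\Theta^n(\omega,x)=(\theta^n\omega,F^n_\omega x)$. The hypotheses are those of \cite{LL}.
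\begin{enumerate}[label=\textbf{(C.\arabic*)}]
\item\label{C1} The map $\theta$ has exactly one invariant Borel probability measure $P$.
\item\label{C2} \emph{Anosov on fibers.} There are a splitting $T_xM=E^s_{(\omega,x)}\oplus E^u_{(\omega,x)}$ into nonzero subspaces, continuous in $(\omega,x)$, and a constant $\lambda_0>0$ with the following properties. The map $D_xF_\omega$ carries the splitting at $(\omega,x)$ to the splitting at $\Theta(\omega,x)$, and
\[
|D_xF_\omega v|\le e^{-\lambda_0}|v|\quad(v\in E^s_{(\omega,x)}),\qquad |D_xF_\omega v|\ge e^{\lambda_0}|v|\quad(v\in E^u_{(\omega,x)}).
\]
\item\label{C3} \emph{Mixing on fibers.} If $U,V\subset M$ are open and nonempty, there is $N$ such that $F^n_\omega U\cap V\ne\emptyset$ for all $n\ge N$ and all $\omega$.
\end{enumerate}

\begin{definition}\label{def:spec}
The map $\Theta$ has \emph{fiber specification} if every $\epsilon>0$ admits an integer $\tau\ge1$ with the following property. Given $\omega\in\Omega$, finitely or infinitely many points $x_1,x_2,\dots\in M$, and integers $a_k\le b_k$ with $a_{k+1}>b_k+\tau$, some $y\in M$ satisfies
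\[
d\big(F_\omega^{a_k+j}y,\,F^j_{\theta^{a_k}\omega}x_k\big)<\epsilon\qquad\text{for all $k$ and } 0\le j\le b_k-a_k .
\]
\end{definition}
The definition in \cite{LL} involves finitely many segments. It is convenient to allow infinitely many.

\subsection{Fiber Bowen entropy}
Write $d^n_\omega(x,y)=\max_{0\le j<n}d(F^j_\omega x,F^j_\omega y)$, and let $B_n(\omega,x,\epsilon)$ be the open ball of this metric. For nonempty $Z\subset M$ and $s\in\R$ put
\[
m(Z,s,\omega,\epsilon)=\lim_{N\to\infty}\ \inf\sum_i e^{-sn_i},
\]
where the infimum is over the finite or countable covers of $Z$ by balls $B_{n_i}(\omega,z_i,\epsilon)$ with all $n_i\ge N$. The entropy of $Z$ at scale $\epsilon$, and its \emph{fiber Bowen entropy}, are
\[
\htop(F,Z,\omega,\epsilon)=\inf\{s:\ m(Z,s,\omega,\epsilon)=0\},\qquad
\htop(F,Z,\omega)=\sup_{\epsilon>0}\htop(F,Z,\omega,\epsilon).
\]

\subsection{Conditional level sets}
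Birkhoff sums are denoted by $S_n$, both for functions on $\Omega\times M$ under $\Theta$ and for functions on $\Omega$ under $\theta$. For $\varphi\in C(\Omega\times M,\R)$ and $\alpha\in\R$ let
\[
K_{\varphi,\alpha}(\omega)=\big\{x\in M:\ \tfrac1nS_n\varphi(\omega,x)\to\alpha\big\},
\]
and let $L_\varphi$ be the set of $\alpha$ such that $K_{\varphi,\alpha}(\omega)\neq\emptyset$ for $P$-a.e.\ $\omega$. Let $I_\Theta$ be the set of $\Theta$-invariant Borel probability measures, and let $I_\Theta(\varphi,\alpha)$ consist of those with $\int\varphi\,d\mu=\alpha$. The fiber entropy $h_\mu(F)$ is recalled in Section~\ref{sec:entropy}.

\subsection{Main results}
Both statements below are due to Liu and Liu \cite{LL}. The second is their main theorem.

\begin{theorem}\label{thm:spec}
Under \ref{C2} and \ref{C3}, the map $\Theta$ has fiber specification.
\end{theorem}

\begin{theorem}\label{thm:main}
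Assume \ref{C1}--\ref{C3} and let $\varphi\in C(\Omega\times M,\R)$. Then $L_\varphi=\{\int\varphi\,d\mu:\mu\in I_\Theta\}$, and for each $\alpha\in L_\varphi$,
\[
\htop(F,K_{\varphi,\alpha}(\omega),\omega)=\max\{h_\mu(F):\ \mu\in I_\Theta(\varphi,\alpha)\}\qquad\text{for $P$-a.e.\ }\omega .
\]
\end{theorem}

The idea of the lower estimate is as follows. Fix $\mu\in I_\Theta(\varphi,\alpha)$ and a typical $\omega$, and cut time into blocks of lengths $1,2,3,\dots$ with equal gaps. On each block, draw an orbit segment from the fiber measure of $\mu$, independently of the other blocks. The expected Birkhoff sum of a block is a Birkhoff sum of a fixed function on the base. Its entropy is bounded below by another such sum. These sums add up over consecutive blocks, so the ergodic theorem is needed only for $\theta$, along the single orbit of $\omega$. No block has to be typical by itself, which is why good sets and return times disappear. The law of large numbers removes the fluctuations.

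Concatenating independent blocks of growing length is a known device in multifractal analysis. See Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP}, Gelfert and Rams \cite{GR}, and Reeve \cite{Ree}, who concatenates Bernoulli measures built from the block distributions of an invariant measure. What we add is its use with the fiber measures of $\mu$, together with the additive entropy bound of Lemma~\ref{lem:entropy}. The upper estimate is a compressed form of Misiurewicz's argument \cite{Mis} in its relative version \cite{LW}, which \cite{LL} also follows. The shadowing lemma is proved by the usual contraction argument; see \cite{Pil}.

No lemma of \cite{LL} or \cite{HLL} is used. The external inputs are Birkhoff's theorem, Kolmogorov's strong law, disintegration of measures, and the basic properties of conditional entropy \cite[Chapter 4]{Wal}.

Section~\ref{sec:examples} gives examples, and Section~\ref{sec:prelim} states the lemmas. The theorems are proved in Section~\ref{sec:proofs}, and the lemmas in Section~\ref{sec:lemmas}.

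\section{Examples}\label{sec:examples}
\subsection{Affine maps of the torus}
The following example is from \cite{HLL,LL}. Let $\theta$ be an irrational rotation of $\mathbb T$, let $T$ be a hyperbolic automorphism of $\mathbb T^2$, and put $F_\omega x=Tx+c(\omega)$ with $c$ continuous. The eigenlines of $T$ give \ref{C2}. For nonempty open $U$, the set $F^n_\omega U$ is a translate of $T^nU$, and $T^nU$ becomes arbitrarily dense as $n\to\infty$. This gives \ref{C3}.

\subsection{A nonergodic measure}
Let $\Omega$ be a point and $\mu=\frac12(\mu_1+\mu_2)$, where $\mu_1,\mu_2$ are ergodic and give $\varphi$ different means. Then $\mu$ gives no mass to the level set of $\alpha=\int\varphi\,d\mu$. The construction of Section~\ref{sec:lower} in effect tosses a fair coin on each block to choose between $\mu_1$ and $\mu_2$. The glued orbit has average $\alpha$ almost surely, although most of its blocks do not.

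\section{Preliminary definitions and lemmas}\label{sec:prelim}
\subsection{Hyperbolic dynamics}
A \emph{$\delta$-pseudo-orbit over $\omega$} is a sequence $(z_j)_{j\in\Z}$ in $M$ with $d(F_{\theta^j\omega}z_j,z_{j+1})\le\delta$ for all $j$.

\begin{lemma}\label{lem:hyp}
Assume \ref{C2}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\epsilon>0$ there is $\delta>0$ such that, for every $\omega$ and every $\delta$-pseudo-orbit $(z_j)$ over $\omega$, some $y$ satisfies $d(F^j_\omega y,z_j)<\epsilon$ for all $j\in\Z$.
\item There is $\eta>0$ with the following property. For each $r>0$ there is $L$ such that, for all $\omega$ and $n$, the bound $d^n_\omega(x,y)\le\eta$ implies $d(F^j_\omega x,F^j_\omega y)<r$ for $L\le j<n-L$.
\end{enumerate}
\end{lemma}

We fix this $\eta$. By (b) and the uniform continuity of $\varphi$,
\begin{equation}\label{eq:distortion}
\Delta_n:=\sup\big\{|S_n\varphi(\omega,x)-S_n\varphi(\omega,y)|:\ \omega\in\Omega,\ d^n_\omega(x,y)\le\eta\big\}=o(n).
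\end{equation}

A set is \emph{$(\omega,n,\epsilon)$-separated} if its distinct points are at $d^n_\omega$-distance at least $\epsilon$. Such a set has at most $D^n$ points, where $D$ is the number of atoms in a finite partition of $M$ into sets of diameter less than $\epsilon$. If $E$ is a maximal $(\omega,n,\epsilon)$-separated subset of $G$, the balls $B_n(\omega,x,\epsilon)$, $x\in E$, cover $G$. In particular, $\htop(F,Z,\omega,\epsilon)\le\log D<\infty$.

\subsection{Fiber entropy}\label{sec:entropy}
By \ref{C1}, the measure $P$ is ergodic and every $\mu\in I_\Theta$ projects to $P$. The disintegration $(\mu_\omega)$ of $\mu$ satisfies $(F^j_\omega)_*\mu_\omega=\mu_{\theta^j\omega}$ for all $j$ and a.e.\ $\omega$. All partitions below are finite and Borel. For a partition $\xi$ of $M$ let $\xi^{a,b}_\omega=\bigvee_{a\le i<b}(F^i_\omega)^{-1}\xi$, which is trivial if $a=b$. As in \cite{KL,LL},
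\[
h_\mu(F)=\sup_\xi h_\mu(F,\xi),\qquad h_\mu(F,\xi)=\lim_{n\to\infty}\frac1n\int H_{\mu_\omega}(\xi^{0,n}_\omega)\,dP(\omega).
\]
For any probability measure $\sigma$ on $M$, the chain rule for entropy reads
\begin{equation}\label{eq:chain}
H_\sigma(\xi^{0,n}_\omega)=\sum_{j=0}^{n-1}H_{(F^j_\omega)_*\sigma}\big(\xi\mid\xi^{1,n-j}_{\theta^j\omega}\big).
\end{equation}
The functions $g_\ell(\omega)=H_{\mu_\omega}(\xi\mid\xi^{1,\ell}_\omega)$ take values in $[0,\log\#\xi]$ and decrease to a limit $g_\infty$. For $\sigma=\mu_\omega$, the right side of \eqref{eq:chain} is $\sum_{j<n}g_{n-j}(\theta^j\omega)$. Hence
\begin{equation}\label{eq:g}
h_\mu(F,\xi)=\inf_\ell\int g_\ell\,dP=\int g_\infty\,dP,\qquad
H_{\mu_\omega}(\xi^{0,n}_\omega)\ge S_ng_\infty(\omega)\quad\text{a.e.}
\end{equation}
The next lemma transfers the last inequality to partitions that are small in the Bowen metric.

\begin{lemma}\label{lem:entropy}
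Let $\mu\in I_\Theta$ and $s<h_\mu(F)$. There are a constant $C$ and a bounded measurable function $g$ on $\Omega$, with $\int g\,dP>s$, such that for a.e.\ $\omega$,
\[
H_{\mu_\omega}(\mathcal V)\ge S_ng(\omega)-C
\]
for every $n\geq1$ and every partition $\mathcal V$ of $M$ into sets of $d^n_\omega$-diameter at most $\eta$.
\end{lemma}

\subsection{The law of large numbers}
Kolmogorov's strong law \cite[Chapter 2]{Dur} states that if $Z_k$ are independent, $0<c_k\uparrow\infty$ and $\sum_k\operatorname{Var}(Z_k)/c_k^2<\infty$, then $c_J^{-1}\sum_{k\le J}(Z_k-\Ex Z_k)\to0$ almost surely. We use it with $c_k=k^2$:
\begin{equation}\label{eq:slln}
\text{if }\ \Ex Z_k^2=O(k^2),\quad\text{then}\quad\sum_{k\le J}(Z_k-\Ex Z_k)=o(J^2)\ \text{ almost surely}.
\end{equation}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:spec}}
Given $\epsilon$, take $\delta$ from Lemma~\ref{lem:hyp}(a). Cover $M$ by finitely many nonempty open sets of diameter at most $\delta$, and apply \ref{C3} to each pair of them. This gives $\tau\ge1$ such that, for all $n\ge\tau$, $\omega'\in\Omega$ and $x,x'\in M$, some $w$ has $d(w,x)\le\delta$ and $d(F^n_{\omega'}w,x')\le\delta$.

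With the data of Definition~\ref{def:spec}, put $z_{a_k+j}=F^j_{\theta^{a_k}\omega}x_k$ for $0\le j\le b_k-a_k$. The gap after $b_k$ has length $n=a_{k+1}-b_k-1\ge\tau$. Choose $w$ as above for $\omega'=\theta^{b_k+1}\omega$, $x=F_{\theta^{b_k}\omega}z_{b_k}$ and $x'=x_{k+1}$. Fill the gap with $w,F_{\omega'}w,\dots,F^{n-1}_{\omega'}w$. Before the first segment, and after the last one if there is one, continue along the true orbit. The result is a $\delta$-pseudo-orbit over $\omega$, and Lemma~\ref{lem:hyp}(a) provides $y$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\subsubsection{Upper estimate}

\begin{proposition}\label{prop:upper}
If $K_{\varphi,\alpha}(\omega)\ne\emptyset$ and $\epsilon>0$, then some $\mu\in I_\Theta(\varphi,\alpha)$ satisfies
\[
h_\mu(F)\ge\htop(F,K_{\varphi,\alpha}(\omega),\omega,\epsilon).
\]
\end{proposition}

\begin{proof}
Call the right side $h$. For $k\ge1$ let $E_{k,n}$ be a maximal $(\omega,n,\epsilon)$-separated subset of $\{x:|\frac1nS_n\varphi(\omega,x)-\alpha|\le1/k\}$. For every $N$, the balls $B_n(\omega,x,\epsilon)$ with $n\ge N$ and $x\in E_{k,n}$ cover $K_{\varphi,\alpha}(\omega)$. If $\#E_{k,n}\le e^{n(h-1/k)}$ for all large $n$, these covers would give $m(K_{\varphi,\alpha}(\omega),h-\frac1{2k},\omega,\epsilon)=0$, contrary to the definition of $h$. So there is $n_k\ge k$ such that $E_k:=E_{k,n_k}$ has more than $e^{n_k(h-1/k)}$ points.

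Let $\sigma_k$ be the uniform measure on $E_k$, and put
\[
\sigma_{k,j}=\delta_{\theta^j\omega}\times(F^j_\omega)_*\sigma_k=\Theta^j_*(\delta_\omega\times\sigma_k),\qquad
\nu_k=\frac1{n_k}\sum_{j<n_k}\sigma_{k,j}.
\]
Along a subsequence, $\nu_k$ converges weakly to a measure $\mu$. This measure is invariant, and $\int\varphi\,d\mu=\alpha$ by the choice of $E_k$.

Choose a partition $\xi$ of $M$ into sets $W$ of diameter less than $\epsilon$ with $\mu(\Omega\times\partial W)=0$. Fix $\ell\ge1$ and a partition $\zeta$ of $\Omega$ into sets with $P$-null boundary. On $\Omega\times M$ consider the partitions
\[
\mathcal A=\Omega\times\xi,\qquad \mathcal B=(\zeta\times M)\vee\bigvee_{1\le i<\ell}\Theta^{-i}\mathcal A .
\]
Each $\sigma_{k,j}$ lives on one fiber, so $H_{\sigma_{k,j}}(\mathcal A\mid\mathcal B)=H_{(F^j_\omega)_*\sigma_k}(\xi\mid\xi^{1,\ell}_{\theta^j\omega})$. For $\sigma=\sigma_k$ and $n=n_k$, this bounds the $j$th term of \eqref{eq:chain} whenever $n_k-j\ge\ell$. Each remaining term is at most $\log\#\xi$. Also, an atom of $\xi^{0,n_k}_\omega$ contains at most one point of $E_k$. Since conditional entropy is concave in the measure,
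\[
\log\#E_k=H_{\sigma_k}(\xi^{0,n_k}_\omega)\le\sum_{j<n_k}H_{\sigma_{k,j}}(\mathcal A\mid\mathcal B)+\ell\log\#\xi\le n_kH_{\nu_k}(\mathcal A\mid\mathcal B)+\ell\log\#\xi .
\]
The atoms of $\mathcal A$ and $\mathcal B$ have $\mu$-null boundaries, because $\mu$ is invariant and projects to $P$. Dividing by $n_k$ and passing to the limit gives $h\le H_\mu(\mathcal A\mid\mathcal B)$.

Now let $\zeta$ run through a refining sequence of such partitions with diameters tending to $0$. By martingale convergence, $H_\mu(\mathcal A\mid\mathcal B)$ tends to $\int g_\ell\,dP$. Thus $h\le\int g_\ell\,dP$ for every $\ell$, and \eqref{eq:g} gives $h\le h_\mu(F,\xi)\le h_\mu(F)$.
\end{proof}

\subsubsection{Lower estimate}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $\mu\in I_\Theta(\varphi,\alpha)$ and $s<h_\mu(F)$. For a.e.\ $\omega$, the set $K_{\varphi,\alpha}(\omega)$ is nonempty and
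\[
\htop(F,K_{\varphi,\alpha}(\omega),\omega,\eta/8)\ge s .
\]
\end{proposition}

\begin{proof}
Put $\epsilon=\eta/8$. Take $\tau$ from Theorem~\ref{thm:spec} for this $\epsilon$, and $g,C$ from Lemma~\ref{lem:entropy}. Let $\bar\varphi(\omega)=\int\varphi(\omega,x)\,d\mu_\omega(x)$, so that $\int\bar\varphi\,dP=\alpha$. Fix $\omega$ such that the Birkhoff averages of $g$ and $\bar\varphi$ at $\omega$ converge to their integrals, and such that Lemma~\ref{lem:entropy} and the equivariance of the fiber measures hold at every point of the orbit of $\omega$. Almost every $\omega$ qualifies.

\smallskip
\emph{Step 1. Random blocks.}
Put $t_1=0$, $t_{k+1}=t_k+k+\tau$ and $\omega_k=\theta^{t_k}\omega$. The $k$th block is the time interval $[t_k,t_k+k)$. For $n\ge t_2$ let $J(n)$ be the largest $k$ with $t_{k+1}\le n$. Then $J(n)=O(\sqrt n)$. The first $J(n)$ blocks lie in $[0,n)$ and miss only $O(\sqrt n)$ of its integers. Consequently
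\begin{equation}\label{eq:base}
\frac1n\sum_{k\le J(n)}S_k\bar\varphi(\omega_k)\to\alpha,\qquad
\frac1n\sum_{k\le J(n)}S_kg(\omega_k)\to\int g\,dP>s .
\end{equation}

Let $E_k$ be a maximal $(\omega_k,k,4\epsilon)$-separated subset of $M$, so that $\#E_k\le D^k$ for a constant $D$. Choose a partition $\mathcal V_k=\{V_{k,x}:x\in E_k\}$ of $M$ with $V_{k,x}\subset B_k(\omega_k,x,4\epsilon)$. Its atoms have $d^k_{\omega_k}$-diameter at most $\eta$. Define a probability vector on $E_k$, and a product measure on $\Sigma=\prod_{k\ge1}E_k$, by
\[
p_k(x)=\mu_{\omega_k}(V_{k,x}),\qquad \Q=\prod_{k\ge1}p_k .
\]
For each $\bx=(x_k)\in\Sigma$, use Theorem~\ref{thm:spec} to choose $y(\bx)\in M$ with
\begin{equation}\label{eq:shadow}
d^k_{\omega_k}\big(F^{t_k}_\omega y(\bx),x_k\big)<\epsilon\qquad\text{for all }k\ge1 .
\end{equation}
This choice need not be measurable.

\smallskip
\emph{Step 2. The law of large numbers.}
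On $(\Sigma,\Q)$ consider two sequences of independent random variables,
\[
X_k=S_k\varphi(\omega_k,x_k),\qquad Y_k=-\log p_k(x_k).
\]
Equivariance gives $\int S_k\varphi(\omega_k,\cdot)\,d\mu_{\omega_k}=S_k\bar\varphi(\omega_k)$. By \eqref{eq:distortion} and Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:means}
|\Ex X_k-S_k\bar\varphi(\omega_k)|\le\Delta_k=o(k),\qquad
\Ex Y_k=H_{\mu_{\omega_k}}(\mathcal V_k)\ge S_kg(\omega_k)-C .
\end{equation}
We have $|X_k|\le k\|\varphi\|_\infty$. Also $Y_k\ge0$, and $\Q(Y_k>k\log D+u)\le\#E_k\,D^{-k}e^{-u}\le e^{-u}$ for $u\geq0$. So both variables have second moments $O(k^2)$. From \eqref{eq:slln}, \eqref{eq:base}, \eqref{eq:means} and $J(n)^2=O(n)$ we obtain, $\Q$-almost surely,
\[
\frac1n\sum_{k\le J(n)}X_k\to\alpha,\qquad\liminf_{n\to\infty}\frac1n\sum_{k\le J(n)}Y_k>s .
\]
Hence there are $N\ge t_2$ and a measurable set $\Sigma_0\subset\Sigma$, with $\Q(\Sigma_0)\ge\frac12$, on which the first limit holds and
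\begin{equation}\label{eq:mass}
\prod_{k\le J(n)}p_k(x_k)\le e^{-sn}\qquad\text{for all }n\ge N .
\end{equation}

\smallskip
\emph{Step 3. The glued points lie in the level set.}
Let $\bx\in\Sigma_0$. By \eqref{eq:shadow} and \eqref{eq:distortion},
\[
\Big|S_n\varphi(\omega,y(\bx))-\sum_{k\le J(n)}X_k\Big|\le\sum_{k\le J(n)}\Delta_k+O(\sqrt n)=o(n).
\]
Thus $y(\bx)\in K_{\varphi,\alpha}(\omega)$, and this set is nonempty.

\smallskip
\emph{Step 4. Covers.}
Suppose that $n\ge N$, that $\bx,\bx'\in\Sigma_0$, and that $y(\bx)$ and $y(\bx')$ lie in one ball $B_n(\omega,z,\epsilon)$. For $k\le J(n)$, inequality \eqref{eq:shadow} gives
\[
d^k_{\omega_k}(x_k,x_k')<\epsilon+2\epsilon+\epsilon=4\epsilon,
\]
so $x_k=x_k'$. Therefore the set $\{\bx\in\Sigma_0:y(\bx)\in B_n(\omega,z,\epsilon)\}$, if nonempty, lies in a single cylinder of length $J(n)$. By \eqref{eq:mass}, that cylinder has measure at most $e^{-sn}$.

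Now let balls $B_{n_i}(\omega,z_i,\epsilon)$ with $n_i\ge N$ cover $K_{\varphi,\alpha}(\omega)$. By Step 3, the corresponding cylinders cover $\Sigma_0$, so $\sum_ie^{-sn_i}\ge\frac12$. Hence $m(K_{\varphi,\alpha}(\omega),s,\omega,\epsilon)\ge\frac12$, which proves the proposition.
\end{proof}

\subsubsection{Conclusion}
The two propositions show that $\alpha\in L_\varphi$ if and only if $I_\Theta(\varphi,\alpha)\ne\emptyset$. Fix such an $\alpha$, and let $H=\sup\{h_\mu(F):\mu\in I_\Theta(\varphi,\alpha)\}$. Apply Proposition~\ref{prop:lower} to a sequence of measures $\mu_i\in I_\Theta(\varphi,\alpha)$ and numbers $s_i<h_{\mu_i}(F)$ with $s_i\to H$. For a.e.\ $\omega$ we get
\[
H\le\htop(F,K_{\varphi,\alpha}(\omega),\omega,\eta/8)\le\htop(F,K_{\varphi,\alpha}(\omega),\omega)\le H,
\]
where the last inequality is Proposition~\ref{prop:upper} at all scales. At the scale $\eta/8$, the same proposition gives $\mu\in I_\Theta(\varphi,\alpha)$ with $h_\mu(F)\ge H$. So the supremum is attained, and Theorem~\ref{thm:main} is proved. \qed

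\begin{remark}
Unique ergodicity was used only to know that $P$ is ergodic and that invariant measures project to $P$. Let $P$ instead be any ergodic measure of $\theta$, and keep in $I_\Theta$ only the measures that project to $P$. The limit in Proposition~\ref{prop:upper} is such a measure whenever $\omega$ is generic for $P$. So Theorem~\ref{thm:main} holds in this setting, with the same proof.
\end{remark}

\begin{remark}
The measure $\Q$ and the points $y(\bx)$ do not depend on $\varphi$. Applying Steps 2 and 3 to a countable dense set of observables shows that $(\omega,y(\bx))$ is almost surely generic for $\mu$. Thus every $\mu\in I_\Theta$ has generic points in almost every fiber, and by Step 4 they form a set of fiber Bowen entropy at least $h_\mu(F)$. Compare \cite{PS,FLP} for a single map.
\end{remark}

\section{Proof of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hyp}]
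On the tangent space at $(\omega,x)$ use the norm $\|v\|=\max(|v^s|,|v^u|)$, where $v=v^s+v^u$ is the splitting of \ref{C2}. By compactness, $\frac12|v|\le\|v\|\le c|v|$ for a constant $c\ge1$. Fix $e^{-\lambda_0}<\lambda<\kappa<1$.

For a $\delta$-pseudo-orbit $(z_j)$ over $\omega$, with $\delta$ small, define near $0\in T_{z_j}M$ the map
\[
f_j=\exp_{z_{j+1}}^{-1}\circ F_{\theta^j\omega}\circ\exp_{z_j}.
\]
Let $A_j=A_j^s\oplus A_j^u$ be the block diagonal part of $Df_j(0)$ for the splittings at $(\theta^j\omega,z_j)$ and $(\theta^{j+1}\omega,z_{j+1})$, and put $R_j=f_j-A_j$. Then $\|R_j(0)\|\le c\delta$. If $\delta=0$, then $Df_j(0)=D_{z_j}F_{\theta^j\omega}=A_j$, and the norms of $A^s_j$ and $(A^u_j)^{-1}$ are at most $e^{-\lambda_0}$. By uniform continuity there is therefore $\rho>0$, smaller than half the injectivity radius and independent of $\omega$ and $(z_j)$, such that whenever $\delta\le\rho$,
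\[
\|A^s_j\|\le\lambda,\qquad\|(A^u_j)^{-1}\|\le\lambda,\qquad R_j\text{ is defined and $(\kappa-\lambda)$-Lipschitz on }\{\|v\|\le\rho\}.
\]
For sequences $v=(v_j)$ with $v_j\in T_{z_j}M$ and $\|v_j\|\le\rho$, define $\Phi v$ by
\[
(\Phi v)^s_j=A^s_{j-1}v^s_{j-1}+R^s_{j-1}(v_{j-1}),\qquad
(\Phi v)^u_j=(A^u_j)^{-1}\big(v^u_{j+1}-R^u_j(v_j)\big).
\]
The equation $\Phi v=v$ says exactly that $v_{j+1}=f_j(v_j)$ for all $j$. The bounds above give
\begin{equation}\label{eq:contract}
\|(\Phi v)_j-(\Phi w)_j\|\le\kappa\max_{|i-j|\le1}\|v_i-w_i\|,\qquad\|(\Phi0)_j\|\le c\delta .
\end{equation}

(a) Put $\rho'=\min(\rho,\epsilon/3)$ and $\delta=(1-\kappa)\rho'/c$. By \eqref{eq:contract}, $\Phi$ is a contraction of the complete space $\{v:\sup_j\|v_j\|\le\rho'\}$ into itself. Let $v$ be its fixed point and $y=\exp_{z_0}v_0$. Then $F^j_\omega y=\exp_{z_j}v_j$, so $d(F^j_\omega y,z_j)\le2\rho'<\epsilon$ for all $j$.

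(b) Put $\eta=\rho/c$, and let $d^n_\omega(x,y)\le\eta$. Take $z_j=F^j_\omega x$, so that $\delta=0$ and $\Phi0=0$. Let $v_j=\exp_{z_j}^{-1}F^j_\omega y$ for $0\le j<n$, and $v_j=0$ otherwise. Then $\|v_j\|\le\rho$, and $v_j=(\Phi v)_j$ for $0<j<n-1$. For these $j$, \eqref{eq:contract} gives $\|v_j\|\le\kappa\max_{|i-j|\le1}\|v_i\|$. By induction on $L$, we get $\|v_j\|\le\kappa^L\rho$ for $L\le j<n-L$. It remains to choose $L$ with $2\kappa^L\rho<r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Choose $\xi=\{W_1,\dots,W_q\}$ with $h_\mu(F,\xi)>s$. Take compact sets $W_i'\subset W_i$, let $U=M\setminus\bigcup_iW_i'$, and put
\[
b(\omega)=\psi(\mu_\omega(U)),\qquad\psi(u)=-u\log u-(1-u)\log(1-u)+u\log q .
\]
Since $\psi$ is concave, $\int b\,dP\le\psi(\mu(\Omega\times U))$. By inner regularity we may choose the $W'_i$ so that this is less than $h_\mu(F,\xi)-s$. By \eqref{eq:g}, the bounded function $g=g_\infty-b$ then has $\int g\,dP>s$. Let $r>0$ be smaller than the distance between any two of the sets $W_i'$, and take $L$ from Lemma~\ref{lem:hyp}(b).

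Fix a typical $\omega$, and let $\mathcal V$ be as in the statement. Write $\xi_j=(F^j_\omega)^{-1}\xi$ and $\mathcal U_j=(F^j_\omega)^{-1}\{U,M\setminus U\}$. If $L\le j<n-L$, the image under $F^j_\omega$ of an atom of $\mathcal V$ meets at most one $W_i'$. So every atom of $\mathcal V\vee\mathcal U_j$ outside $(F^j_\omega)^{-1}U$ lies in one atom of $\xi_j$. The other atoms have total $\mu_\omega$-measure $\mu_{\theta^j\omega}(U)$. Hence
\[
H_{\mu_\omega}(\xi_j\mid\mathcal V)\le H_{\mu_\omega}(\mathcal U_j)+H_{\mu_\omega}(\xi_j\mid\mathcal V\vee\mathcal U_j)\le b(\theta^j\omega).
\]
For the at most $2L$ remaining $j\in[0,n)$ we use $H_{\mu_\omega}(\xi_j\mid\mathcal V)\le\log q$. With \eqref{eq:g} and $b\ge0$, this gives
\[
S_ng_\infty(\omega)\le H_{\mu_\omega}(\xi^{0,n}_\omega)\le H_{\mu_\omega}(\mathcal V)+\sum_{j<n}H_{\mu_\omega}(\xi_j\mid\mathcal V)\le H_{\mu_\omega}(\mathcal V)+S_nb(\omega)+2L\log q .
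\]
The lemma follows with $C=2L\log q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} B.~B\'ar\'any, M.~Rams and R.~Shi, \emph{On the multifractal spectrum of weighted Birkhoff averages}, arXiv:2006.06774.

\bibitem{Bow} R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{Dur} R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{FLP} A.-H.~Fan, L.~Liao and J.~Peyri\`ere, \emph{Generic points in systems of specification and Banach valued Birkhoff ergodic average}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 1103--1128.

\bibitem{FS} D.-J.~Feng and L.~Shu, \emph{Multifractal analysis for disintegrations of Gibbs measures and conditional Birkhoff averages}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 885--918.

\bibitem{GR} K.~Gelfert and M.~Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

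\bibitem{Hof} F.~Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

\bibitem{HLL} W.~Huang, Z.~Lian and K.~Lu, \emph{Ergodic theory of random Anosov systems mixing on fibers}, arXiv:1612.08394.

\bibitem{JJOP} A.~Johansson, T.~Jordan, A.~\"Oberg and M.~Pollicott, \emph{Multifractal analysis of non-uniformly hyperbolic systems}, arXiv:0801.1383.

\bibitem{KL} Y.~Kifer and P.-D.~Liu, \emph{Random dynamics}, Handbook of Dynamical Systems, Vol.~1B, Elsevier, 2006, 379--499.

\bibitem{LW} F.~Ledrappier and P.~Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) \textbf{16} (1977), 568--576.

\bibitem{LL} N.~Liu and X.~Liu, \emph{On the variational principle for a class of skew product transformations}, arXiv:2406.16883.

\bibitem{LZZ} X.~Liu, X.~Zhou and X.~Zhou, \emph{Quenched large deviation estimates for skew product systems with the almost-sure fiber specification property}, arXiv:2611.10350.

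\bibitem{Mis} M.~Misiurewicz, \emph{A short proof of the variational principle for a $\Z_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

\bibitem{Nan} C.~Nan, \emph{Nonlinear thermodynamic formalism and entropy spectra for random dynamical systems}, arXiv:2612.37352.

\bibitem{PS} C.-E.~Pfister and W.~G.~Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{Pil} S.~Yu.~Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{Ree} H.~W.~J.~Reeve, \emph{Multifractal analysis for Birkhoff averages on Lalley--Gatzouras repellers}, arXiv:1008.0301.

\bibitem{TV} F.~Takens and E.~Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 317--348.

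\bibitem{Tho} D.~Thompson, \emph{A variational principle for topological pressure for certain non-compact sets}, J. London Math. Soc. (2) \textbf{80} (2009), 585--602.

\bibitem{Wal} P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
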